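\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\title{On the Chow ring of a torsor under a permutation torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Sala proved that the Chow ring of a torsor under a permutation torus is the quotient of the Chow ring of the base by the transfers of multiples of characteristic classes. His proof is an induction along a stratification, whose strata have to be identified as tori over extensions of the ground field.

We give a short proof with no stratification and no induction. It uses one localization sequence and one remark from Galois theory. We then recover the applications to classifying stacks of tori, including the existence of torsion classes.
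\end{abstract}

\section*{Introduction}

In this paper we give a direct proof of the main theorem of F. Sala's article \cite{Sa}, which computes the Chow ring of a torsor under a permutation torus. We quote that article with the numbering of its arXiv version of November 2021.

For an affine algebraic group $G$ over a field $k$, let $A^*_G$ be the Chow ring of $BG$ in the sense of B. Totaro \cite{To} (see also \cite{EG}). A $G$-torsor over a smooth scheme $M$ defines a homomorphism $A^*_G\to A^*(M)$, compatible with pull-backs. We call the images of the elements of positive degree the \emph{characteristic classes} of the torsor.

Suppose that $T$ is a torus, split by a finite Galois extension $k'/k$ with group $\Gamma$. Then $A^*_{T_{k'}}$ is the symmetric algebra $S(\widehat T)$ of the character lattice, and extension of scalars gives the \emph{base-change homomorphism} $\phi\colon A^*_T\to S(\widehat T)^\Gamma$. By the work of N. Karpenko \cite{Ka}, it is bijective for permutation tori. S. Blinstein and A. Merkurjev \cite{BM} described its kernel in degree $2$, and F. Scavia \cite{Sc} found a torus for which this kernel is nonzero.

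Sala computed $A^*_T$ when $T$ is the kernel of a surjection of special tori. The computation rests on the following theorem \cite[Th.~2.1]{Sa}. If $E\to M$ is a torsor under a permutation torus and $M$ is smooth, then
\[
A^*(E)=A^*(M)/\mathcal I,
\]
where the ideal $\mathcal I$ is generated by the push-forwards of multiples of characteristic classes of $E_L\to M_L$, for the finite extensions $L/k$. A. Ananyevskiy and N. Geldhauser \cite[\S2.3]{AG} prove a related statement for Chow rings modulo norms.

Sala's proof embeds $E$ in the vector bundle associated with the standard representation of the torus. He stratifies this representation, identifies the components of the strata with permutation tori over intermediate fields, proves a product decomposition for complementary strata, and removes the strata one after another. We keep his vector bundle and the Chern classes that appear in his induction, but none of these four steps. Instead we observe that each subvariety of the complement of $E$ lifts \emph{birationally} to a proper subbundle defined over a finite extension of $k$. Its class is then visibly a transfer of the required kind.

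Lifting subvarieties birationally is the classical method of envelopes \cite[\S18.3]{Fu}. Related ways of recognizing a cycle as a transfer from its function field occur in \cite[\S2.1]{AG} and \cite[Th.~8.1]{To2}. The contribution of this paper is to apply that method to the whole complement of $E$ at once.

The first section contains the remark from Galois theory, and the second the proof of the theorem. The remaining sections are not needed for that proof. In the third we deduce Sala's results on classifying stacks, without his assumption that $k$ be infinite in the case of special tori. In the fourth we give short verifications of his examples.

Schemes are separated and of finite type over the arbitrary field $k$, and subvarieties are closed and integral. For a finite extension $L/k$ we write $\pi^L$ for any projection $X_L\to X$. Besides the projection formula, we use the following standard facts from \cite{Fu}.
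\begin{itemize}
\item Flat pull-back commutes with proper push-forward in a fibre square (Prop.~1.7).
\item \emph{Localization:} restriction to an open subscheme is surjective on Chow groups, and its kernel is generated by the subvarieties of the complement (Prop.~1.8).
\item \emph{Homotopy invariance:} pull-back to a vector bundle is bijective on Chow groups (Th.~3.3).
\item The zero scheme of a regular section of a vector bundle represents its top Chern class (Ex.~3.2.16).
\end{itemize}

\section{The non-invertible vectors of the standard representation}

A \emph{permutation torus} is a Weil restriction $T=R_{F/k}\mathbb G_m$, where $F$ is an \'etale $k$-algebra, say of dimension $N$. Its \emph{standard representation} $V$ is the vector space $F$, on which $T$ acts by multiplication. Regarding $V$ as a scheme, we see $T$ as the open subscheme of invertible elements.

Choose a finite Galois extension $k'/k$ splitting $F$, with group $\Gamma$. Let $y_1,\dots,y_N$ be the $k$-algebra homomorphisms $F\to k'$, and let $\Gamma$ act on the indices by $\gamma\circ y_j=y_{\gamma j}$. Extended linearly, the $y_j$ are coordinates on $V_{k'}$. In these coordinates $T_{k'}$ is the open set $y_1\cdots y_N\neq0$, and it acts diagonally.

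For a nonempty subset $J\subseteq\{1,\dots,N\}$, put $\Gamma_J=\{\gamma\in\Gamma:\gamma J=J\}$ and let $k_J\subseteq k'$ be the fixed field of $\Gamma_J$. The subspace
\[
\{y_j=0\text{ for all }j\in J\}\subseteq V_{k'}
\]
is stable under both $\Gamma_J$ and $T_{k'}$. It therefore descends to a $T_{k_J}$-subrepresentation $H_J\subseteq V_{k_J}$ of codimension $|J|$. All we need to know about $V$ is the following

\begin{lemma}\label{lem}
Let $K/k$ be any field extension and let $v\in V(K)\setminus T(K)$. Then there are a nonempty $J$ and a $k$-embedding $k_J\hookrightarrow K$ such that $v\in H_J\otimes_{k_J}K$.
\end{lemma}

\begin{proof}
Embed $k'$ over $k$ in a separable closure $K^s$ of $K$, and put $J=\{j:y_j(v)=0\}$. This set is nonempty because $v$ is not invertible. If $\sigma\in\Gal(K^s/K)$ restricts to $\gamma\in\Gamma$, then $\sigma(y_j(v))=y_{\gamma j}(v)$, so $\gamma\in\Gamma_J$. Thus every such $\sigma$ fixes $k_J$ pointwise, that is, $k_J\subseteq K$. The condition $v\in H_J\otimes_{k_J}K$ can be tested over $K^s$, where it holds by the choice of $J$.
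\end{proof}

\section{The Chow ring of a torsor}

Let $T$ be as above and let $p\colon E\to M$ be a $T$-torsor, with $M$ smooth. Let $\mathcal I\subseteq A^*(M)$ be the ideal generated by the classes $\pi^L_*(x\cdot m)$, where $L/k$ is a finite extension, $x$ is a characteristic class of the $T_L$-torsor $E_L\to M_L$, and $m\in A^*(M_L)$.

A trivial $T_L$-torsor is pulled back from $\Spec L$, so its characteristic classes vanish. Since $E_L$ becomes trivial when pulled back along $p_L$, we get
\[
p^*\pi^L_*(x\cdot m)=\pi^L_*(p_L^*x\cdot p_L^*m)=0.
\]
Hence $\mathcal I\subseteq\ker p^*$.

Let $q\colon\mathcal V=E\times^TV\to M$ be the vector bundle associated with $V$. It contains $E=E\times^TT$ as an open subscheme, and $q|_E=p$. Each $H_J$ defines a subbundle $\mathcal H_J\subseteq\mathcal V_{k_J}$, and hence a characteristic class
\[
c_J=c_{|J|}(\mathcal V_{k_J}/\mathcal H_J)\in A^{|J|}(M_{k_J}).
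\]
We can now prove Sala's theorem. We include in the statement a smaller set of generators, which is implicit in his argument too.

\begin{theorem}\label{main}
The pull-back $p^*$ induces an isomorphism $A^*(M)/\mathcal I\simeq A^*(E)$. Moreover
\[
\mathcal I=\sum_{J\neq\emptyset}\pi^{k_J}_*\bigl(c_J\cdot A^*(M_{k_J})\bigr).
\]
\end{theorem}

\begin{proof}
The displayed sum is contained in $\mathcal I$, and $\mathcal I\subseteq\ker p^*$. By homotopy invariance and localization, $p^*$ is surjective, and the isomorphism $q^*$ carries $\ker p^*$ onto the subgroup generated by the subvarieties $W\subseteq\mathcal V\setminus E$. So it is enough to write the class of each such $W$ as $q^*\pi^{k_J}_*(c_J\cdot m)$ for some $J$ and $m$.

Put $K=k(W)$ and let $\eta\colon\Spec K\to\mathcal V$ be the generic point of $W$. The pull-back of $E$ along $q\circ\eta$ is trivial, since $H^1(K,T)=\operatorname{Pic}(F\otimes_kK)=0$ (Hilbert's Theorem~90). A trivialization turns $\eta$ into a vector of $V(K)\setminus T(K)$. By Lemma~\ref{lem} there are a nonempty $J$ and an embedding of $L=k_J$ in $K$ such that the resulting lift $\Spec K\to\mathcal V_L$ of $\eta$ lies in $\mathcal H_J$. Let $W'\subseteq\mathcal H_J$ be the closure of the image of this lift. Then $\pi^L(W')=W$, and the inclusions $k(W)\subseteq k(W')\subseteq K$ compose to the identity. Therefore
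\[
\pi^L_*[W']=[W].
\]

Let $i\colon\mathcal H_J\to\mathcal V_L$ be the inclusion. Since $\mathcal H_J$ is a vector bundle over $M_L$, the class of $W'$ in $A^*(\mathcal H_J)$ is $i^*q_L^*m$ for some $m\in A^*(M_L)$. Also $[\mathcal H_J]=q_L^*c_J$ in $A^*(\mathcal V_L)$, because $\mathcal H_J$ is the zero scheme of the tautological section of $q_L^*(\mathcal V_L/\mathcal H_J)$. This section is regular, being given locally by $|J|$ of the fibre coordinates. The projection formula now yields
\[
[W]=\pi^L_*i_*i^*q_L^*m=\pi^L_*q_L^*(c_J\cdot m)=q^*\pi^L_*(c_J\cdot m).\qedhere
\]
\end{proof}

Smoothness is only needed to speak of Chow rings. For arbitrary $M$ one still has $i_*(q_L\circ i)^*m=q_L^*(c_J\cap m)$: for $m=[Y]$, restrict the tautological section to $q_L^{-1}(Y)$. So the same proof shows that $p^*$ is surjective on Chow groups, with kernel $\sum_J\pi^{k_J}_*(c_J\cap A_*(M_{k_J}))$.

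\section{Applications to special tori and their subtori}

From now on $k'$ is chosen to split all the tori under discussion. Recall that $A^d_G=A^d(U/G)$ whenever $U$ is an invariant open subset of a representation of $G$, with complement of codimension greater than $d$, and $U\to U/G$ is a $G$-torsor of schemes \cite{To}.

We start from Karpenko's result, which he derives from a decomposition of motives. For completeness we give a proof using only the corresponding cells.

\begin{proposition}[Karpenko]\label{perm}
If $T$ is a permutation torus, then $\phi\colon A^*_T\to S(\widehat T)^\Gamma$ is an isomorphism.
\end{proposition}

\begin{proof}
In the notation of Section~1, $S(\widehat T)=\mathbb Z[x_1,\dots,x_N]$, where $x_j$ is the first Chern class of the character $y_j$. Take $U=R_{F/k}(\mathbb A^{n+1}\setminus0)\subseteq V^{n+1}$. Then $X=U/T=R_{F/k}\mathbb P^n$ computes $A^*_T$ in degrees at most $n$, and $X_{k'}=(\mathbb P^n)^N$, with $\Gamma$ acting on $k'$ and permuting the factors.

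The variety $X_{k'}$ is the union of the standard cells $C_a=\prod_j\mathbb A^{n-a_j}$, for $a\in\{0,\dots,n\}^N$, and the closure of $C_a$ has class $\prod_jx_j^{a_j}$. The union of the cells of codimension at least $d$ is closed and $\Gamma$-stable, so these unions descend to a filtration of $X$. Its successive differences are disjoint unions of the schemes $C_a/\Gamma_a$, one for each orbit of indices $a$, where $\Gamma_a$ is the stabilizer. As $\Gamma_a$ acts semilinearly on the vector space $C_a$, each of them is an affine space over the fixed field of $\Gamma_a$. By localization and homotopy invariance, their closures generate $A^*(X)$ additively. In each degree $d\le n$, the map $\phi$ takes these generators bijectively to the orbit sums of monomials, which form a $\mathbb Z$-basis of $S^d(\widehat T)^\Gamma$. Hence $\phi$ is an isomorphism.
\end{proof}

A torus is \emph{special} if its torsors are Zariski-locally trivial. As in \cite{Sa}, we use the characterization due to J.-L. Colliot-Th\'el\`ene \cite[Th.~5.1]{Hu}: a torus $T$ is special if and only if $T\times T'$ is a permutation torus for some torus $T'$. For infinite $k$, the first assertion below is \cite[Prop.~3.4]{Sa}.

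\begin{proposition}\label{special}
Let $T$ be a special torus over any field. Then $\phi\colon A^*_T\to S(\widehat T)^\Gamma$ is an isomorphism. Moreover $A^*(E)=A^*(M)/\mathcal I$ for every $T$-torsor $p\colon E\to M$ with $M$ smooth, where $\mathcal I$ is defined as in Section~2.
\end{proposition}

\begin{proof}
The map $\phi$ is natural in the torus, and the composite $T\to T\times T'\to T$ is the identity. So $\phi$ is a retract of the isomorphism of Proposition~\ref{perm} for $T\times T'$, and is itself an isomorphism.

Apply Theorem~\ref{main} to the $(T\times T')$-torsor $E\times T'\to M$. The projection $r\colon E\times T'\to E$ has a section, so $r^*$ is injective. Since $r^*p^*$ is surjective, $p^*$ is surjective too, with the same kernel. This kernel lies in $\mathcal I$: the torsor $E\times T'$ is induced from $E$, so over each $L$ its characteristic classes are characteristic classes of $E_L$. The proof of the opposite inclusion in Section~2 applies to any group.
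\end{proof}

Now consider an exact sequence of tori
\[
1\to T\to Q\to P\to1
\]
with $Q$ and $P$ special. After multiplying $Q$ and $P$ by a suitable special torus, we may assume that $P$ is a permutation torus. We use the notation of Sections~1 and~2 for $P$, and put $x_J=\prod_{j\in J}x_j\in S(\widehat P)\subseteq S(\widehat Q)$. For a subgroup $\Gamma'\le\Gamma$ and a $\Gamma'$-invariant element $f$, we write $\Tr^\Gamma_{\Gamma'}f=\sum_{\gamma\in\Gamma/\Gamma'}\gamma f$.

Following Sala, we apply Theorem~\ref{main} to the $P$-torsor $U/T\to U/Q$, where $U/Q$ computes $A^*_Q$ in a given range of degrees. This torsor is induced from $U\to U/Q$ along $Q\to P$. Let $L$ be the fixed field of $\Gamma'$. Proposition~\ref{special} identifies $A^*_{Q_L}$ with $S(\widehat Q)^{\Gamma'}$, and the characteristic classes over $L$ with the elements of $(S(\widehat P)^+)^{\Gamma'}$, where $+$ denotes positive degree. The class $c_J$ becomes $x_J$, since the weights of $V_{k_J}/H_J$ are the $y_j$ with $j\in J$. Finally $\pi^L_*$ becomes $\Tr^\Gamma_{\Gamma'}$, because $L\otimes_kk'=\prod_{\Gamma/\Gamma'}k'$. We have proved the following form of \cite[Cor.~3.5]{Sa}.

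\begin{corollary}\label{BT}
We have $A^*_T=S(\widehat Q)^\Gamma/\mathcal I$, where
\[
\mathcal I=\sum_{\Gamma'\le\Gamma}\Tr^\Gamma_{\Gamma'}\bigl((S(\widehat P)^+)^{\Gamma'}S(\widehat Q)^{\Gamma'}\bigr)
=\sum_{J\neq\emptyset}\Tr^\Gamma_{\Gamma_J}\bigl(x_J\,S(\widehat Q)^{\Gamma_J}\bigr).
\]
\end{corollary}

Under this identification $\phi$ is induced by the surjection $S(\widehat Q)\to S(\widehat T)$, whose kernel is $\mathcal J=\widehat P\cdot S(\widehat Q)$. Since $S(\widehat Q)$ is a direct summand of a permutation module, Shapiro's lemma gives $H^1(\Gamma,S(\widehat Q))=0$. The cohomology sequence of $0\to\mathcal J\to S(\widehat Q)\to S(\widehat T)\to0$ then gives the formulas obtained at the end of \cite[\S3]{Sa}.

\begin{corollary}\label{kercoker}
The base-change homomorphism of $T$ satisfies
\[
\ker\phi=\mathcal J^\Gamma/\mathcal I,\qquad\coker\phi=H^1(\Gamma,\mathcal J).
\]
\end{corollary}

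\section{Examples of torsion and cotorsion}

The tori of this section, the class $w$ and the idea of counting coefficients modulo $16$ come from \cite[\S4]{Sa}. The second description of $\mathcal I$ in Corollary~\ref{BT} lets us avoid listing the invariants of each subgroup.

Suppose that $\Gamma=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ is the quaternion group. Let $\widehat Q$ be the regular representation, with basis $(u_g)_{g\in\Gamma}$. This basis falls into four \emph{pairs} $\{u_g,u_{-g}\}$, which $\Gamma/\{\pm1\}$ permutes simply transitively. Let $\widehat P$ be spanned by the four sums $u_g+u_{-g}$, and let $\widehat T=\widehat Q/\widehat P$. We write $t_g$ for the image of $u_g$ in $\widehat T$, so that $t_{-g}=-t_g$.

\begin{proposition}
For this torus, $A^3_T$ contains an element of order $2$, and $\phi$ is not surjective in degree $4$.
\end{proposition}

\begin{proof}
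Consider $w=\sum_{g\in\Gamma}g(u_{\mathbf i}u_{\mathbf j}u_{\mathbf k})\in S^3(\widehat Q)^\Gamma$. Call a monomial \emph{separated} if its factors, counted with multiplicity, belong to distinct pairs. Let $\lambda\colon S^3(\widehat Q)\to\mathbb Z$ be the sum of the coefficients of the separated monomials. This map is $\Gamma$-invariant, and $\lambda(w)=8$.

Let $J$ be a set of $r$ pairs, with $1\le r\le3$, and let $m\in S^{3-r}(\widehat Q)^{\Gamma_J}$. Then
\[
\lambda\bigl(\Tr^\Gamma_{\Gamma_J}(x_Jm)\bigr)=[\Gamma:\Gamma_J]\cdot2^r\cdot s,
\]
where $s$ is the sum of the coefficients in $m$ of the separated monomials involving no pair of $J$. The index equals $4,2,4$ for $r=1,2,3$ respectively. For $r\le2$ the integer $s$ is even, since $-1\in\Gamma_J$ fixes $m$ and permutes those monomials without fixed points. In all three cases the product is divisible by $16$. By Corollary~\ref{BT}, $w\notin\mathcal I$.

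Write $a,b,c$ for $u_{\mathbf i},u_{\mathbf j},u_{\mathbf k}$, and $a',b',c'$ for the other members of their pairs. Applying $\Tr^\Gamma_{\{\pm1\}}$ to Sala's identity
\begin{align*}
2(abc+a'b'c')={}&(a+a')(bc+b'c')-(b+b')(a'c+ac')\\
&+(c+c')(ab+a'b')
\end{align*}
gives $2w\in\mathcal I$. So the class of $w$ has order $2$.

For the second assertion, take $t=t_1t_{\mathbf i}t_{\mathbf j}t_{\mathbf k}\in S^4(\widehat T)$. It is invariant, because each of $\mathbf i$ and $\mathbf j$ permutes its factors with two changes of sign. The monomials of $S(\widehat Q)$ mapping to $\pm t$ are the sixteen separated monomials of degree $4$. The element $-1$ permutes them without fixed points and does not change their images. Hence $t$ has even coefficient in the image of every element of $S^4(\widehat Q)^\Gamma$, and $t$ is not in the image of $\phi$.
\end{proof}

The last argument also covers Sala's example in degree $2$. There $\Gamma=S_n$ with $n\ge4$, the lattice $\widehat Q$ has a basis $a_i^\pm$ with $\sigma a_i^\pm=a_{\sigma(i)}^{\pm\operatorname{sgn}\sigma}$, and $\widehat P$ is spanned by the $a_i^++a_i^-$. Let $a_i$ be the image of $a_i^+$ in $\widehat T=\widehat Q/\widehat P$. The transposition $(3\,4)$ permutes the four monomials $a_1^\pm a_2^\pm$ without fixed points and does not change their images. So $a_1a_2$ has even coefficient throughout the image of $\phi$, and this image misses the invariant $\sum_{i<j}a_ia_j$.

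\begin{thebibliography}{To2}

\bibitem[AG]{AG} A. Ananyevskiy, N. Geldhauser, \emph{Chow rings of quasi-split geometrically almost simple algebraic groups}, arXiv:2408.09390.

\bibitem[BM]{BM} S. Blinstein, A. Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory \textbf{7} (2013), 1643--1684.

\bibitem[EG]{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[Hu]{Hu} M. Huruguen, \emph{Special reductive groups over an arbitrary field}, Transform. Groups \textbf{21} (2016), 1079--1104; arXiv:1403.4348.

\bibitem[Ka]{Ka} N. Karpenko, \emph{Weil transfer of algebraic cycles}, Indag. Math. (N.S.) \textbf{11} (2000), 73--86.

\bibitem[Sa]{Sa} F. Sala, \emph{On the Chow ring of the classifying stack of algebraic tori}, arXiv preprint, November 2021; published in Doc. Math. \textbf{27} (2022).

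\bibitem[Sc]{Sc} F. Scavia, \emph{Torsion classes in the equivariant Chow groups of algebraic tori}, arXiv:2001.06992.

\bibitem[To]{To} B. Totaro, \emph{The Chow ring of a classifying space}, in: Algebraic $K$-theory, Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem[To2]{To2} B. Totaro, \emph{Chow groups with twisted coefficients}, arXiv:2502.20618.

\end{thebibliography}

\end{document}
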